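\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pd}{\mathsf d}
\newcommand{\sus}{\mathrm{ss}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}

\title{Local irreducibility of Newton strata\\ at supersingular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

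\begin{document}
\maketitle

\begin{abstract}
Let $W_\xi$ be a non-supersingular closed Newton stratum in the moduli space of principally polarized abelian varieties of dimension $g$ in characteristic $p$. By a theorem of Chai and Oort it is irreducible. We show that it is analytically irreducible at every supersingular point if and only if the polygon $\xi$ has height less than $2$ at its midpoint. Thus the local form of their theorem holds for $g\le 4$ and fails for every $g\ge5$ and every $p$. Whenever it fails, it does so along a divisor of the supersingular locus.
\end{abstract}

\section{Introduction}
Let $\A$ be the moduli scheme of principally polarized abelian varieties of dimension $g$, with an auxiliary level structure, over an algebraically closed field of characteristic $p$. Each symmetric Newton polygon $\xi$, viewed as a convex function on $[0,2g]$, defines a closed stratum $W_\xi\subset\A$. The smallest stratum is the supersingular locus $S$. Li and Oort \cite{LO} computed its dimension and showed that its irreducible components are counted by a class number, so that in general there are many of them.

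The other strata behave differently. Oort \cite{O1,O2} determined their dimensions and closure relations with the help of the purity theorem \cite{dJO}, and conjectured that all of them are irreducible. This was proved by Chai and Oort \cite{CO}. They attach to each component of $S$ the unique component of $W_\xi$ containing it, and then use Hecke correspondences prime to $p$.

Oort's conjecture has a local form, which concerns only the deformations of one polarized $p$-divisible group: is the completion of a non-supersingular stratum $W_\xi$ at a point $x\in S$ irreducible? We refer to \cite{Ra} for the surrounding circle of problems. If $x$ has $a$-number $1$, then $W_\xi$ is even smooth at $x$ by \cite{O1}. At other points $S$ may have many branches, and one asks whether they all lie on the same branch of $W_\xi$. The global argument says nothing about this, and to our knowledge the question has remained open. This paper gives the following answer (Theorem \ref{thm:main}), valid for all $p$ and $g$:
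\begin{quote}\itshape
A non-supersingular stratum $W_\xi$ is analytically irreducible at every supersingular point if and only if $\xi(g)<2$.
\end{quote}
For $g\le4$ every non-supersingular polygon satisfies this inequality. For $g\ge5$ only $2g-1$ of them do, and all the other strata are analytically reducible at one explicit point of $a$-number $2$.

In section \ref{sec:first} we show that the number of branches is monotone in $\xi$, and that reducibility can be detected in codimension one on $S$. This reduces the theorem to two polygons for each $g$. Section \ref{sec:herm} describes polarized Dieudonn\'e modules by Hermitian matrices over the Dieudonn\'e ring, and recovers $\xi(g)$ from the iterates of $F$ and $V$. In section \ref{sec:red} we treat $\xi(g)\ge2$. Here we follow a canonical quotient of length $3$ of the Dieudonn\'e module along all arcs through a chosen point, and find that its possible limits form a disconnected set. In section \ref{sec:irr} we treat $\xi(g)<2$ by covering the stratum with a space of isogenies which is unibranch and has connected fibres. Finally section \ref{sec:final} combines the two cases and compares the result with the global one.

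\section{Branches of Newton strata and first properties}\label{sec:first}
\subsection{Setting}
The following notation is used everywhere:
\begin{itemize}
\item $k$ an algebraically closed field of characteristic $p>0$
\item $\sigma$ the Frobenius on Witt vectors, $[c]$ the Teichm\"uller lift of $c$
\item $\A$ the moduli scheme over $k$ of principally polarized abelian varieties of dimension $g\ge2$ with symplectic level structure of some level $\geq 3$ prime to $p$
\item $\xi,\eta$ symmetric Newton polygons from $(0,0)$ to $(2g,g)$, and $\sus$ the supersingular one
\item $\xi\preceq\eta$ if $\xi$ lies on or above $\eta$
\item $W_\xi\subset\A$ the reduced closed locus with Newton polygon $\preceq\xi$, and $S=W_{\sus}$
\item $D=\Spec\widehat{\mathcal O}_{\A,x}$ and $D_\xi=W_\xi\times_\A D$, for a given point $x\in S(k)$
\item $\br_\xi(x)$ the number of irreducible components of $D_\xi$
\end{itemize}
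Dieudonn\'e modules are covariant. For a matrix $h$ we write $h^t$ for the transpose and $h^{(p)}$ for the matrix of $p$-th powers of its entries.

\begin{remark}
By unibranch we mean geometrically unibranch. A $k$-scheme of finite type is unibranch at a $k$-point if and only if its completion there is irreducible. Being unibranch is preserved and detected by finite universal homeomorphisms and by regular morphisms, such as smooth morphisms and completions (cf.\ \cite[\S\S6.14, 6.15, 7.8]{EGA}). We also use that a scheme proper over a complete noetherian local ring is connected if and only if its closed fibre is.
\end{remark}

\begin{lemma}\label{lem:descent}
Let $Y\to Z$ be a proper surjection of $k$-schemes of finite type and $z\in Z(k)$. If the fibre $Y_z$ is connected and $Y$ is unibranch at all $k$-points of $Y_z$, then $Z$ is unibranch at $z$.
\end{lemma}

\begin{proof}
The scheme $Y\times_Z\Spec\widehat{\mathcal O}_{Z,z}$ is connected. If it were reducible, two of its components would meet, and by properness they would meet in a $k$-point of $Y_z$. But its local ring at such a point has the same completion as that of $Y$, hence only one minimal prime. So it is irreducible, and so is its image $\Spec\widehat{\mathcal O}_{Z,z}$.
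\end{proof}

For example, the variety of symmetric matrices of corank at least $r$ is unibranch. Indeed, the choice of an $r$-dimensional subspace of the kernel gives a smooth variety over it whose fibres are Grassmannians.

\subsection{Dimensions and purity}
We need the following known results.

\begin{theorem}\label{thm:known}
i) \textup{(\cite[thm.~4.1]{O2})} $W_\xi$ has pure dimension
\[d(\xi)=\#\{(i,j)\in\mathbb Z^2\mid 0\le j<i\le g,\ j\ge\xi(i)\}.\]
Its generic points have Newton polygon $\xi$ and $a$-number at most $1$.\\
ii) \textup{(\cite[thm.~3.4]{O1})} $W_\xi$ is smooth at every supersingular point of $a$-number $1$.\\
iii) \textup{(\cite{LV})} For an $F$-crystal over a locally noetherian $\mathbb F_p$-scheme, the locus where a given point is a break point of the Newton polygon is affine over the base.\\
iv) \textup{(\cite{Ha})} The locus in $S$ with $a$-number $a$ has dimension $\lfloor(g^2-a^2+1)/4\rfloor$. In particular the locus with $a\ge3$ has codimension at least $2$ in $S$.
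\end{theorem}

\begin{definition}
The spectrum of a complete noetherian local ring has property $(C_n)$ if its irreducible components have dimension at least $n$, and any two of them are joined by a chain of components whose consecutive members meet in dimension at least $n-1$.
\end{definition}

\begin{lemma}\label{lem:conn}
If $Y$ has property $(C_n)$ and $Z\subset Y$ is non-empty and closed with affine complement, then $Z$ has property $(C_{n-1})$.
\end{lemma}

\begin{proof}
On each component of $Y$, the components of the complement of an affine open have codimension at most $1$. This gives the bound on dimensions. The ideal of $Z$ has cohomological dimension at most $1$. Hence the statement on chains is Grothendieck's connectedness theorem, in the version for cohomological dimension given in \cite[thm.~1.6]{Va}.
\end{proof}

\subsection{Comparison between different polygons}
Part ii) of the next proposition is the local version of an argument in \cite{CO}.

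\begin{proposition}\label{prop:mono}
Let $x\in S(k)$.\\
i) Each $D_\xi$ has property $(C_{d(\xi)})$.\\
ii) If $\xi\preceq\eta$, then each component of $D_\xi$ lies in exactly one component of $D_\eta$, and $\br_\eta(x)\le\br_\xi(x)$.\\
iii) If $\br_\xi(x)\ge2$, then $x$ lies on an irreducible closed subset $Z\subset S$ of codimension one such that $\br_\xi(y)\ge2$ for all $k$-points $y$ in a dense open subset of $Z$.
\end{proposition}

\begin{proof}
i) Suppose $\xi\preceq\eta$ and $\xi\ne\eta$. Then $\eta$ has a break point $(i,j)$ strictly below $\xi$ with $0<i\le g$. Remove it and its mirror image $(2g-i,g-i+j)$ from the lattice points on or above $\eta$, and let $\eta'$ be the lower convex hull of the rest. Then $\xi\preceq\eta'\preceq\eta$ and $d(\eta')=d(\eta)-1$. The set $D_\eta\setminus D_{\eta'}$ is the locus in $D_\eta$ where $(i,j)$ is a break point, so it is affine. Now start from the ordinary polygon and apply Lemma \ref{lem:conn} repeatedly.

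ii) Apply the same steps to one component of $D_\eta$. They show that it meets $D_\xi$ in dimension at least $d(\xi)$, so it contains a component of $D_\xi$. In the same way each component of $D_\xi$ contains a component of $D_{\sus}$. By flatness the generic point of the latter lies over a generic point of $S$. There $W_\eta$ is regular by Theorem \ref{thm:known} i) and ii), so only one component of $D_\eta$ passes through it. Thus inclusion defines a surjection from the components of $D_\xi$ to those of $D_\eta$.

iii) By i) and ii) there are two components of $D_{\sus}$ which meet in codimension one and lie in different components of $D_\xi$. Let $z\in S$ be the image of a point of codimension one in their intersection. Then $z$ has codimension at most one in $S$, and $W_\xi$ is not unibranch at $z$. In particular $z$ is not a generic point of $S$. Let $Z$ be its closure. The number of geometric points in the fibres of the normalization of $W_\xi$ is constant over a dense open subset of $Z$, which proves the claim.
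\end{proof}

\section{Hermitian presentations and the midpoint of the polygon}\label{sec:herm}
Here we translate conditions on $\xi(g)$ into equations. The method is a variant of Oort's use of a single relation to compute the Newton polygon \cite[\S2]{O1}.

\subsection{Iterates of $F$ and $V$}
For a perfect domain $R$ let $\m$ be the ideal of $W(R)[F,V]$ generated by $F$ and $V$. Let $\DD_R$, or simply $\DD$, be the $\m$-adic completion. Each $f\in\DD_R$ has a unique expansion $\sum[c_{ij}]F^iV^j$, and we write $f_n$ for the part with $i+j=n$. The graded ring $\gr\DD_R=\bigoplus RF^iV^j$ is a domain with relations
\[FV=VF,\qquad Fc=c^pF,\qquad Vc=c^{1/p}V.\]
We lift its elements to $\DD_R$ using Teichm\"uller coefficients. As $p=FV\in\m^2$, a homogeneous identity of degree $n$ in $\gr\DD_R$ holds in $\DD_R$ modulo $\m^{n+2}$.

Let $*$ be the anti-involution which fixes $W(R)$ and exchanges $F$ and $V$. On matrices it includes transposition, and $P$ is called Hermitian if $P^*=P$.

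\begin{definition}
For a principally polarized Dieudonn\'e module $M$ of rank $2g$ over an algebraically closed field, with Newton polygon $\xi$, put $e(M)=2\xi(g)$. As usual $a(M)=\dim M/\m M$.
\end{definition}

\begin{lemma}\label{lem:mult}
The length of $M/\m^nM$ is $e(M)\,n+O(1)$.
\end{lemma}

\begin{proof}
We compare with a minimal module, as is done for the Hodge polygons of the $F^n$ in \cite[\S3]{Ne}. If $p^rM'\subset M\subset M'$, then $p^r\m^nM'\subset\m^nM\subset\m^nM'$. So an isogeny changes the length by $O(1)$. A simple isocrystal of slope $\frac{s}{r+s}$ contains a Dieudonn\'e module spanned by elements $\varepsilon_i$, $i\ge0$, with $F\varepsilon_i=\varepsilon_{i+s}$ and $V\varepsilon_i=\varepsilon_{i+r}$. For it the length is $n\min(r,s)$. Hence the coefficient of $n$ is the sum of $\min(\lambda,1-\lambda)$ over the $2g$ slopes $\lambda$ of $M$. By symmetry this is $2\xi(g)$.
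\end{proof}

\subsection{A normal form for polarized displays}\label{sub:normal}
We use displays and their deformation theory as in \cite{Zi} and \cite[1.9--1.15]{O1}. Let $A\in\Sym_g(W(R))$ and $B\in GL_g(W(R))$, for a $k$-algebra $R$. We denote by $M(A,B)$ the principally polarized display with symplectic basis $X_1,\dots,X_g,L_1,\dots,L_g$ and
\[FX=B^{-1}(L-AX),\qquad V^{-1}L=-B^tX,\]
where $X$ and $L$ are the columns of basis vectors.

\begin{lemma}\label{lem:display}
i) Every principally polarized Dieudonn\'e module over an algebraically closed field is of the form $M(A,B)$.\\
ii) If $M(A,B)$ belongs to $x\in S(k)$, then $D=\Spec k[[t_{ij}]]$ with $t_{ij}=t_{ji}$, and the universal display is $M(A+([t_{ij}]),B)$.\\
iii) If $R$ is perfect, then $M(A,B)$ is the $W(R)[F,V]$-module with generators $X$ and relations
\[(BF+A+VB^t)X=0.\]
\end{lemma}

\begin{proof}
i) Choose a Lagrangian in $M/pM$ transversal to the Lagrangians $FM/pM$ and $VM/pM$. Lift it to an isotropic direct summand with basis $X$. Then $FX$ is isotropic and $X,FX$ is a basis of $M$. So $X,BFX$ is a symplectic basis for a unique $B$. Put $L=-V(B^tX)$. It is isotropic, and $\langle Fm,m'\rangle=\sigma\langle m,Vm'\rangle$ gives $\langle X_i,L_j\rangle=\delta_{ij}$. Hence $L=BFX+AX$ with $A$ symmetric.

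ii) This is the formula of \cite[1.12--1.15]{O1} for our structure matrix.

iii) The relations hold in $M(A,B)$. They express $VX$ and $F^2X$ through $X$ and $FX$. So the module they define is spanned over $W(R)$ by $X$ and $FX$, which form a basis of $M(A,B)$.
\end{proof}

The matrix in iii) is Hermitian. Suppose that a diagonal block of it has invertible constant term. Then this block is invertible over $\DD_R$, and we can eliminate the corresponding generators. The Schur complement $P$ is a smaller Hermitian matrix which still presents all the $M/\m^nM$. We call any matrix obtained in this way a \emph{Hermitian presentation} of $M$. Over an algebraically closed field it presents the local-local part of $M$, and $a(M)$ is the corank of its constant term.

In particular, over such a field we may change $X$ so that $A\equiv\diag(0,A')\bmod p$, with $A'$ invertible of size $g-a$ and $a=a(M)$. We get a Hermitian presentation of size $a$ with
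\begin{equation}\label{eq:U}
P\equiv UF+VU^t\pmod{\m^2}.
\end{equation}
Here $U$ is the matrix of the form $U(v,v')=v^tB\,v'^{(p)}$ on $\ker(A\bmod p)$.

\begin{corollary}\label{cor:mult}
One has $a(M)\le e(M)$. If $M$ has a Hermitian presentation $(f)$ of size $1$, then $e(M)$ is the largest $n$ with $f\in\m^n$.
\end{corollary}

\begin{proof}
The length of $\DD/\m^n$ is $\binom{n+1}2$. By \eqref{eq:U}, $M/\m^nM$ is the cokernel of a map $(\DD/\m^{n-1})^a\to(\DD/\m^n)^a$, so its length is at least $an$. If $f$ has order $r$, then $\DD/(\m^n+\DD f)$ has length $\binom{n+1}2-\binom{n+1-r}2$ for $n\geq r$, because $\gr\DD$ is a domain. Now apply Lemma \ref{lem:mult}, which also excludes $f=0$.
\end{proof}

\section{Branches for $\xi(g)\ge2$}\label{sec:red}
In this section $g\ge5$. Let $\xi_4$ be the polygon with slopes $0,\frac12,1$ of multiplicities $g-4,8,g-4$. By convexity and symmetry, $\xi\preceq\xi_4$ if and only if $\xi(g)\ge2$. Thus $W_{\xi_4}$ is the locus $e\ge4$. We will find a supersingular point at which it has at least two branches.

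\subsection{The chosen point}
Put $\pi=F+V$. Define a Hermitian $g\times g$ matrix $B_0F+A_0+VB_0^t$ by the entries
\begin{itemize}
\item $\pi$ at $(i,g+1-i)$ for $1\le i\le g$,
\item $-1$ at $(i,g+2-i)$ for $3\le i\le g-1$, and at $(g,g)$,
\item $F$ at $(2,g)$ and $V$ at $(g,2)$,
\end{itemize}
all others being zero. For $g=5$ this is
\[\begin{pmatrix}0&0&0&0&\pi\\0&0&0&\pi&F\\0&0&\pi&-1&0\\0&\pi&-1&0&0\\ \pi&V&0&0&-1\end{pmatrix}.\]
The matrix vanishes above the antidiagonal. So $B_0$ is invertible, and $M_0=M(A_0,B_0)$ is a successive extension of $g$ copies of $\DD/\DD\pi$. Hence $M_0$ is supersingular. All polarized supersingular isocrystals of rank $2g$ are isomorphic, so $M_0$ belongs to a point $x_0\in S(k)$.

The last $g-2$ relations say $X_i=\pi^{i-2}X_2$ for $3\le i\le g-1$ and $X_g=\pi X_1+VX_2$. The resulting Hermitian presentation is
\begin{equation}\label{eq:P0}
\begin{pmatrix}\pi^2&\pi V\\F\pi&FV+\pi^{g-2}\end{pmatrix}\equiv(\pi,V)^*(\pi,V)\pmod{\m^3}.
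\end{equation}
In particular $a(M_0)=2$.

\subsection{Limits along arcs}
Let $K$ be an algebraic closure of $k((t))$, with $\val(t)=1$. Its valuation ring $O$ is perfect with residue field $k$. A bar denotes reduction from $O$ to $k$. Let $\mathrm{Gr}$ be the Grassmannian of $3$-dimensional quotients of $M_0/pM_0$.

\begin{definition}
An arc is a display $M=M(A,B)$ over the valuation ring of a finite extension of $k((t))$ in $K$, such that $(A,B)$ reduces to $(A_0,B_0)$, $a(M_K)=1$ and $e(M_K)\ge4$.

By Corollary \ref{cor:mult} the space $M_K/\m^2M_K$ then has dimension $3$, so the image of $M_O$ in it is a free $O$-module of rank $3$. Its reduction is a point of $\mathrm{Gr}$, which we call the limit of the arc.
\end{definition}

\begin{lemma}\label{lem:limits}
If $\br_{\xi_4}(x_0)=1$, then the set of limits of arcs is connected.
\end{lemma}

\begin{proof}
By assumption $D_{\xi_4}=\Spec R$ for a complete local domain $R$. In the basis of the universal display, the matrices of $F^2$ and $V^2$ modulo $p$ have entries in $R^{1/p}$. So $M\mapsto M/\m^2M$ defines a morphism to $\mathrm{Gr}$ from the dense open subset $a=1$ of $\Spec R^{1/p}$. The closure $\Gamma$ of its graph is irreducible and proper over the complete local ring $R^{1/p}$. Hence its closed fibre $\Gamma_0\subset\mathrm{Gr}$ is connected.

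An arc is isomorphic, as a deformation of $M_0$, to the pullback of the universal display along a local homomorphism $R\to O$. This homomorphism extends to $R^{1/p}$, so the limit lies in $\Gamma_0$. Conversely, each $k$-point of $\Gamma_0$ is the centre of a map $\Spec k[[t]]\to\Gamma$ whose generic point lies in the graph. It is therefore the limit of an arc.
\end{proof}

To find the limits we write out the condition $e\ge4$.

\begin{lemma}\label{lem:eq}
Let $M$ be a Dieudonn\'e module over $K$ with a Hermitian presentation
\[P=\begin{pmatrix}\pa&\pb\\ \pb^*&\pd\end{pmatrix}\]
whose constant term is $\diag(\delta^2,0)$ with $\delta\ne0$. Put $\varphi=\delta^{-1}\pb_1=\alpha F+\beta V$. Then $e(M)\ge4$ if and only if $\pd_1=0$ and the following hold in $\gr\DD_K$:
\begin{align}
\pd_2&=\varphi^*\varphi=(\alpha\beta)^pF^2+(\alpha^{2/p}+\beta^{2p})FV+(\alpha\beta)^{1/p}V^2,\label{eq:2}\\
\pd_3&=\varphi^*\delta^{-1}\pb_2+\pb_2^*\delta^{-1}\varphi-\varphi^*\delta^{-1}\pa_1\delta^{-1}\varphi.\label{eq:3}
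\end{align}
Suppose $\alpha\ne0$. Define a linear form $\rho$ and scalars $c,z,u$ by
\begin{equation}\label{eq:def}
\pb_2=\rho\varphi+cV^2,\qquad z=c/\delta,\qquad \delta^{-1}\rho+\rho^*\delta^{-1}-\delta^{-1}\pa_1\delta^{-1}=uF+Vu.
\end{equation}
Let $\gamma_0$ and $\gamma_1$ be the coefficients of $V^3$ and $FV^2$ in $\pd_3$. Then \eqref{eq:3} is equivalent to
\begin{align}
\gamma_0&=\alpha^{1/p}(z^p+u\beta)^{1/p^2},\label{eq:3a}\\
\gamma_1&=\beta^p(z^p+u\beta)+\alpha^{1/p}\bigl(\beta u^{1/p}+(\alpha u)^{1/p^2}\bigr).\label{eq:3b}
\end{align}
\end{lemma}

\begin{proof}
Eliminating the first generator gives the presentation $f=\pd-\pb^*\pa^{-1}\pb$. By Corollary \ref{cor:mult}, $e(M)\ge4$ means $f\in\m^4$. Inserting $\pa^{-1}\equiv\delta^{-2}-\delta^{-2}\pa_1\delta^{-2}\bmod\m^2$ gives the first assertion.

For $\rho=\rho_1F+\rho_2V$ one has
\begin{equation}\label{eq:div}
\rho\varphi=\rho_1\alpha^pF^2+(\rho_1\beta^p+\rho_2\alpha^{1/p})FV+\rho_2\beta^{1/p}V^2.
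\end{equation}
So $\rho$ and $c$ exist and are unique. The scalar $u$ exists because the linear form defining it is Hermitian. Now \eqref{eq:3} reads
\[\pd_3=\varphi^*(uF+Vu)\varphi+\varphi^*zV^2+F^2z\varphi,\qquad\text{where }\varphi^*=V\alpha+F\beta.\]
Both sides are Hermitian, so it suffices to compare the coefficients of $V^3$ and $FV^2$. The last summand contributes to neither. The second is $(\alpha z)^{1/p}V^3+(\beta z)^pFV^2$. The first contributes
\[\alpha^{1/p}(u\beta)^{1/p^2}\,V^3+\bigl((\alpha u)^{1/p}\beta+\alpha^{1/p}(\alpha u)^{1/p^2}+\beta^{p+1}u\bigr)FV^2.\]
Adding these gives \eqref{eq:3a} and \eqref{eq:3b}.
\end{proof}

Let $\Omega\subset\mathrm{Gr}$ be the open set of quotients in which both $X_g$ and $VM_0$ have non-zero image. Put
\[N_0=M_0/(FM_0+\m^2M_0+\m X_1).\]
It has the basis $X_1,X_2,VX_2$ and lies in $\Omega$.

\begin{proposition}\label{prop:isolated}
If the limit of an arc lies in $\Omega$, then it equals $N_0$.
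\end{proposition}

\begin{proof}
Eliminating $X_3,\dots,X_g$ gives a Hermitian presentation of size $2$ over $\DD_O$ which reduces to \eqref{eq:P0}. Its constant term has rank one over $K$. Choose $h\in GL_2(O)$ whose second column spans the kernel, and pass to generators $X_1',X_2'$ with $(X_1,X_2)^t=[h](X_1',X_2')^t$. The new presentation $P$ is as in Lemma \ref{lem:eq}. It has coefficients in $O$, and $\bar\delta=0$.

Put $(\psi,\chi)=(\pi,V)\bar h$. This is a basis of the linear forms in $\gr\DD_k$ as a right $k$-vector space. By \eqref{eq:P0},
\[\bar\pb_2=\psi^*\chi,\qquad\bar\pd_2=\chi^*\chi,\qquad X_g\equiv\psi X_1'+\chi X_2'\pmod{\m^2M_0}.\]
By \eqref{eq:2} the elements $\alpha\beta$ and $\alpha^{2/p}+\beta^{2p}$ lie in $O$. Hence $\alpha,\beta\in O$, and $\bar\varphi^*\bar\varphi=\chi^*\chi\ne0$.

In $M_K/\m^2M_K$ the first relation gives $\m X_1'=0$ and $\varphi X_2'=-\delta X_1'$. So the limit $N$ is spanned by $X_1',X_2',FX_2',VX_2'$, and in $N$ we have $\m X_1'=0$ and $\bar\varphi X_2'=0$. As $\dim N=3$, there is no further linear relation among these four elements. Therefore
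\begin{equation}\label{eq:Omega}
N\in\Omega\quad\Longleftrightarrow\quad\bar\alpha\ne0\ \text{ and }\ \chi\notin k\bar\varphi.
\end{equation}
Assume this from now on. Then $\rho$ and $c$ are integral by \eqref{eq:div}.

\emph{Step 1: $c$ is a unit.} Otherwise $\psi^*\chi=\bar\rho\bar\varphi$, and also $\chi^*\chi=\bar\varphi^*\bar\varphi$. Since $V\in k\psi^*+k\chi^*$, it follows that $V\chi$ is a left multiple of $\bar\varphi$. Write $\chi=\lambda\bar\varphi+\lambda'V$, so $\lambda'\ne0$. Then $V^2$ is a left multiple of $\bar\varphi$, which contradicts \eqref{eq:div}.

\emph{Step 2: $\bar\beta=0$.} By step 1 we have $\val(z)<0$. By \eqref{eq:3a} we have $z^p+u\beta\in O$, so $\val(u)<0$. Now \eqref{eq:3b} gives $\beta u^{1/p}+(\alpha u)^{1/p^2}\in O$. If $\beta$ were a unit, the two summands would have different negative valuations, which is impossible.

Thus $\bar\varphi\in kF$, so $FN=0$. Moreover $\chi^*\chi=\bar\varphi^*\bar\varphi$ has no $F^2$-term, so $\chi$ lies in $kF$ or in $kV$. By \eqref{eq:Omega} it lies in $kV$. This means $\bar h_{12}=0$, so in $N$ the element $X_1$ is a multiple of $X_1'$ and is killed by $\m$. Hence $N$ is a quotient of $N_0$, and both have dimension $3$.
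\end{proof}

\subsection{Construction of two arcs}
\begin{lemma}\label{lem:arc1}
There is an arc whose limit is not in $\Omega$.
\end{lemma}

\begin{proof}
Add $[t]$ to the entries $(2,g)$ and $(g,2)$ of $A_0$. The entries on and above the antidiagonal do not change, so $M_K$ is supersingular and $e(M_K)=g$. The constant term now has corank $1$. The second relation reads $([t]+F)X_g=-\pi^{g-2}X_2$. So $X_g$ vanishes in $M_K/\m^2M_K$, and hence in the limit.
\end{proof}

\begin{proposition}\label{prop:arc2}
There is an arc whose limit is in $\Omega$.
\end{proposition}

\begin{proof}
We solve the equations of Lemma \ref{lem:eq} with $\varphi=F+tV$. The monic equation
\[r^{2p^2+2}-(1+t^{2p^2})r^2+t^2=0\]
has a root $r\in O$ with $\bar r=1$. Put $\omega=(t/r)F+rV$. Then $\bar\omega=V$, and the formula in \eqref{eq:2} shows $\omega^*\omega=\varphi^*\varphi$ in $\gr\DD_O$. Write $\pi\omega=\rho\varphi+cV^2$ in $\gr\DD_O$. As $\pi V=VF+V^2$, we have $\bar c=1$.

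Let $\gamma_0,\gamma_1\in\mathbb F_p$ be the coefficients of $V^3$ and $FV^2$ in $\pi^{g-2}$. They are $1$ and $3$ for $g=5$, and zero otherwise. By its Newton polygon, the equation
\[ty^p+y=\gamma_1-t^p\gamma_0\]
has a root $y$ of valuation $-1/(p-1)$. Put
\[u=y^{p^2},\qquad z=(\gamma_0-tu)^{1/p},\qquad\delta=c/z.\]
Then \eqref{eq:3a} and \eqref{eq:3b} hold with $\alpha=1$ and $\beta=t$. Moreover
\[\val(\delta)=\frac{p^2-p+1}{p(p-1)}>0,\qquad
\val(\delta^{p+1}u)=\frac{p^3+1}{p(p-1)}-\frac{p^2}{p-1}=\frac1{p(p-1)}>0.\]
Since $\delta uF\delta=\delta^{p+1}uF$, the Hermitian linear form
\[\pa_1=\rho\delta+\delta\rho^*-\delta(uF+Vu)\delta\]
has its coefficients in the maximal ideal of $O$.

Now deform the $g\times g$ matrix of $M_0$. Replace the entries $V$ and $F$ at $(g,2)$ and $(2,g)$ by $\omega$ and $\omega^*$. Replace the upper left $2\times2$ block, which is zero, by
\[\begin{pmatrix}\delta^2+\pa_1&\delta\varphi\\ \varphi^*\delta&0\end{pmatrix}.\]
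The result has the form $BF+A+VB^t$, where $(A,B)$ is defined over a finite extension of $k[[t]]$ and reduces to $(A_0,B_0)$. Eliminating $X_3,\dots,X_g$ gives
\[P=\begin{pmatrix}\delta^2+\pa_1+\pi^2&\delta\varphi+\pi\omega\\ \varphi^*\delta+\omega^*\pi&\omega^*\omega+\pi^{g-2}\end{pmatrix}.\]
Here $\pd_1=0$, $\pd_2=\varphi^*\varphi$, and $\pd_3$ is the cubic part of $\pi^{g-2}$. The quantities in \eqref{eq:def} are those chosen above. By Lemma \ref{lem:eq} we have constructed an arc. It has $\bar\varphi=F$ and $\chi=V$, so its limit lies in $\Omega$ by \eqref{eq:Omega}.
\end{proof}

\begin{theorem}\label{thm:red}
Let $g\ge5$. Then $\br_\xi(x_0)\ge2$ for every $\xi$ with $\xi(g)\ge2$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:isolated} and \ref{prop:arc2}, $\{N_0\}$ is an open and closed subset of the set of limits. By Lemma \ref{lem:arc1} it is not the whole set. So $\br_{\xi_4}(x_0)\ge2$ by Lemma \ref{lem:limits}. Now apply Proposition \ref{prop:mono} ii).
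\end{proof}

\section{Branches for $\xi(g)<2$}\label{sec:irr}
For $g\ge4$ let $\zeta$ be the polygon with break points $(g-1,1)$ and $(g+1,2)$. Then $W_\zeta$ is the locus with $p$-rank $0$ and $e\ge3$. Every $\xi$ with $\xi(g)<2$ satisfies $\xi(g-1)\le1$, because either $\xi(g)\le1$, or $\xi(g)=\frac32$ and $\xi$ has slope $\frac12$ on $[g-1,g+1]$. Hence $\zeta\preceq\xi$, and it suffices to study $W_\zeta$. We will apply Lemma \ref{lem:descent} to a space of isogenies onto points of $a$-number at least $3$. The cases $g\le3$ are treated at the end.

\subsection{A space of isogenies}
We use the families over $\PP^1$ introduced by Moret-Bailly \cite{MB}. Let $\mathcal Q$ be the reduced moduli scheme of $g$-dimensional abelian varieties $Y$ with level structure and a polarization $\mu$ whose kernel is geometrically $\alpha_p^2$. The subgroup schemes $G\subset\ker\mu$ of order $p$ correspond to the lines in the Lie algebra of $\ker\mu$. They form a $\PP^1$-bundle $\mathcal H\to\mathcal Q$. Each $G$ is isotropic, so $Y/G$ is principally polarized. This defines a morphism $\mathcal H\to\A$.

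The pair $(Y,G)$ is determined by $Y/G$ and the kernel of the dual isogeny $Y/G\to Y^t$. This kernel is a form of $\alpha_p$, subject to a closed condition. Its Lie algebra embeds $\mathcal H$ as a closed subscheme in the bundle of lines in the Lie algebra of the universal abelian scheme over $\A$. In particular $\mathcal H\to\A$ is proper.

In terms of Dieudonn\'e modules, a geometric point of $\mathcal H$ over $M$ is a submodule $Q\subset M$ of colength one whose dual lattice satisfies $\m Q^\vee\subset Q$. Its line is $VQ^\vee/VM\subset M/VM$. The fibre of $\mathcal H\to\mathcal Q$ through this point consists of all lattices strictly between $Q$ and $Q^\vee$.

\begin{lemma}\label{lem:Q}
Let $M=M(A,B)$ over an algebraically closed field. For a non-zero $v\in\ker(A\bmod p)$ let $Q_v\subset M$ be the kernel of the linear form $X_i\mapsto v_i$ on $M/\m M$.\\
i) The points of $\mathcal H$ over $M$ are the $Q_v$ with $U(v,v)=0$.\\
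ii) The line of $Q_v$ has coordinates $(B^tv)^{(1/p)}$ in the basis $X$ of $M/VM$.\\
iii) If $U(v,\cdot)=0$ and $U(\cdot,v)=0$, then $\m Q_v^\vee=\m M$.
\end{lemma}

\begin{proof}
The dual of $M/\m M$ is $\ker(A\bmod p)$. So the $Q_v$ are all the submodules of colength one containing $\m M$. Lift $v$ to the Witt vectors. Then $Q_v^\vee$ is generated over $M$ by $z=p^{-1}v^tBFX$. Using $BFX=-AX-V(B^tX)$ and $v^tA\equiv0\bmod p$, we get
\[Vz=\sigma^{-1}(v^tB)X,\qquad Fz\equiv-\sigma(v)^tB^tX\pmod{FM}.\]
The linear form given by $v'\in\ker(A\bmod p)$ takes the values $U(v,v')^{1/p}$ and $-U(v',v)$ on these two elements. All three assertions follow.
\end{proof}

\subsection{Bounding the singular locus}
\begin{proposition}\label{prop:F}
Let $g\ge4$, and let $\mathcal F\subset\mathcal H$ be the preimage of the locus in $\A$ with $p$-rank $0$ and $a\ge3$. Then $\mathcal F$ is unibranch at all $k$-points over $S$.
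\end{proposition}

\begin{proof}
\emph{Step 1: reduction to matrices.} Let $\mathcal M=\Sym_g\times GL_g$ over $k$. The $p$-rank of $(A,B)\in\mathcal M$ is the stable rank of the map $w\mapsto w^{(p)}B^{-1}A$ on row vectors. Up to sign this map is $F$ on $M/VM$. Let $\mathcal F'\subset\mathcal M\times\PP^{g-1}$ be the reduced locus of all $(A,B,v)$ with
\[Av=0,\qquad\operatorname{corank}A\ge3,\qquad p\text{-rank }0,\qquad v^tBv^{(p)}=0.\]
It is stable under the substitutions $(A,B,v)\mapsto(h^tAh,h^tBh^{(p)},h^{-1}v)$ for $h\in GL_g$. For fixed $B$, the map $GL_g\times\Sym_g\to\mathcal M$ given by $(h,A)\mapsto(h^tAh,h^tBh^{(p)})$ is \'etale. So if $\mathcal F'$ is unibranch, then so is each of its slices with fixed $B$. By Lemma \ref{lem:display} ii) and Lemma \ref{lem:Q}, there is a finite universal homeomorphism from $\mathcal F\times_\A D$ onto the base change of such a slice to a completion of $\Sym_g$. Hence it suffices to show that $\mathcal F'$ is unibranch. Put $m=\dim\mathcal M-g-2$.

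\emph{Step 2: the completions of $\mathcal F'$ at $k$-points have property $(C_m)$.} The first two conditions define a bundle over $GL_g\times\PP^{g-1}$, whose fibre consists of the symmetric matrices of size $g-1$ and corank at least $2$. This bundle is unibranch of dimension $\dim\mathcal M-4$, and the $p$-rank on it is at most $g-3$. We reach $\mathcal F'$ by lowering the $p$-rank $g-3$ times and imposing one equation.

By Lemma \ref{lem:conn} it remains to see that the locus in $\mathcal M$ with $p$-rank exactly $j$ is affine. This is well known (cf.\ \cite{LV}), and we recall the argument. Over the closed locus with $p$-rank at most $j$, the equation $w=w^{(p)}B^{-1}A$ defines an affine \'etale scheme. The $\mathbb F_p$-independent $j$-tuples of solutions form an open and closed subscheme of its $j$-th power. This subscheme is affine, and it is a $GL_j(\mathbb F_p)$-torsor over the locus in question.

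\emph{Step 3: the singular locus of $\mathcal F'$ has dimension at most $m-2$.} Let $\mathcal M_{r,s}\subset\mathcal M$ be the locus with $p$-rank $0$ on which $A$ has corank $r$ and $U$ has corank $s$. It is a bundle over the Grassmannian of possible kernels of $A$. So fix the kernel and write $A=\diag(0,A')$ with $A'$ invertible of size $n=g-r$. Then $U$ is the upper left block of $B$. The lower right block $B'$ of $B^{-1}$ has the same corank as $U$. The $p$-rank is $0$ if and only if $H=B'A'$ is nilpotent as a $p$-linear map, and the morphism $(A',B)\mapsto H$ to the space of $n\times n$ matrices is smooth.

Consider the nilpotent $H$ whose flag of iterated kernels has steps of dimensions $s=s_1,s_2,\dots$. Such flags depend on $\frac12(n^2-\sum s_i^2)$ parameters, and the maps lowering a given flag depend on equally many. So these $H$ have codimension at least $\sum s_i^2\ge n+s(s-1)$. For $s=1$ they form a single orbit under change of basis, which is smooth. Hence $\mathcal M_{r,1}$ is smooth, and
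\[\operatorname{codim}\mathcal M_{r,s}\ge\tfrac12r(r+1)+g-r+s(s-1).\]
The fibres of $\mathcal F'$ over $\mathcal M_{r,s}$ have dimension $r-2+\epsilon$, where $\epsilon=0$ for $s<r$ and $\epsilon=1$ for $s=r$. So the part of $\mathcal F'$ over $\mathcal M_{r,s}$ has dimension at most
\[m-\tfrac12r(r-3)-s(s-1)+\epsilon.\]
If $r=3$, then $n\ge1$ and therefore $s\ge1$. Thus the bound is at most $m-2$ unless $(r,s)=(3,1)$.

The smooth variety $\mathcal M_{3,1}$ has dimension at most $m-1$. Over it, $\mathcal F'$ is the hypersurface $v^tUv^{(p)}=0$ in a $\PP^2$-bundle. With the kernel of $A$ fixed, the substitutions $B\mapsto\diag(h_1,1)\,B\,\diag(h_2,1)$ for $h_1,h_2\in GL_3$ preserve $B'$ and replace $U$ by $h_1Uh_2$. Differentiating in these directions shows that the hypersurface is smooth unless $v^tU=0$ and $Uv^{(p)}=0$. As $U$ has rank $2$, these equations have at most one solution in $\PP^2$, and they have none for a general $h_1Uh_2$. So their solutions form a set of dimension at most $m-2$.

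Finally, if a completion of $\mathcal F'$ were reducible, then by step 2 two of its components would meet in dimension at least $m-1$. This contradicts step 3.
\end{proof}

\subsection{Connectedness of the fibres}
Let $\mathcal W=\mathcal H\times_{\mathcal Q}\mathcal F$, mapped to $\A$ through the first factor. This map is proper. If $M$ has $p$-rank $0$, then the fibre over $M$ consists of the pairs $(Q,M')$, where $Q$ is a point of $\mathcal H$ over $M$, $Q\subsetneq M'\subsetneq Q^\vee$ and $a(M')\ge3$. For $M'=Q+W(k)z$ we have
\begin{equation}\label{eq:a}
a(M')=1+a(Q)-\dim\langle Fz,Vz\rangle,
\end{equation}
where the span is taken in $Q/\m Q$.

\begin{lemma}\label{lem:rank1}
Let $a(M)=2$, $e(M)\ge3$ and $U\ne0$. Then there is exactly one line $kv$ with $U(v,v)=0$, and it satisfies $U(v,\cdot)=U(\cdot,v)=0$. Choose generators with $v=(0,1)^t$, and write the presentation \eqref{eq:U} as $\left(\begin{smallmatrix}\pa&\pb\\ \pb^*&\pd\end{smallmatrix}\right)$. Then $\pa_1\ne0$ and $\pb,\pd\in\m^2$. If $e(M)\ge4$, then $\pd\in\m^3$.
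\end{lemma}

\begin{proof}
At least one such line exists. If there are two, take them as coordinate axes. Then the linear part of $P$ is antidiagonal, and both antidiagonal entries are non-zero. This gives $\dim\m^nM/\m^{n+1}M\le2$ for all $n$, contrary to Lemma \ref{lem:mult}. So we may assume that $k(0,1)^t$ is the only such line. Then the polynomial $U_{11}+U_{12}y^p+U_{21}y$ has no root. Hence $U_{11}$ is the only non-zero entry of $U$.

If $\pd_2\ne0$, the initial forms $(\pa_1,0)$ and $(\pb_2^*,\pd_2)$ of the two relations give $\dim\m^nM/\m^{n+1}M\le1+2$. So in this case $e(M)\le3$.
\end{proof}

\begin{proposition}\label{prop:fibres}
Let $M$ have $p$-rank $0$. Assume either $a(M)=1$ and $e(M)\ge3$, or $a(M)=2$ and $e(M)\ge4$. Then the fibre of $\mathcal W$ over $M$ is non-empty and connected.
\end{proposition}

\begin{proof}
Put $a=a(M)$, and use a presentation \eqref{eq:U} with generators $X_1,\dots,X_a$.

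\textbf{Case 1: $a=1$, or $a=2$ and $U\ne0$.}\\
For $a=1$ the single relation lies in $\m^3$, so $U=0$. For $a=2$ we choose generators as in Lemma \ref{lem:rank1}. In both cases Lemma \ref{lem:Q} shows that there is exactly one $Q$, that $X_a\notin Q$, and that $\m Q^\vee=\m M$.

We claim for $n=1,2$ and $f\in\DD$:
\begin{equation}\label{eq:indep}
fX_a\in\m^nQ\quad\Longrightarrow\quad f\in\m^{n+1}.
\end{equation}
For $a=1$ this is clear, since $Q=\m M$. For $a=2$ the module $Q$ is the image of $\DD\oplus\m$, and the second relation lies in $\m^n\oplus\m^{n+1}$. So the hypothesis says that $(0,f)\equiv f'(\pa,\pb)$ modulo $\m^n\oplus\m^{n+1}$ for some $f'$. The first coordinate gives $f'\in\m^{n-1}$, and then the second gives $f\in\m^{n+1}$.

In particular $FX_a,VX_a$ is a basis of $\m M/\m Q$, and $a(Q)=a+1$. Choose $z\in Q^\vee\setminus M$ and write
\[Fz\equiv(c_1F+c_2V)X_a,\qquad Vz\equiv(c_3F+c_4V)X_a\pmod{\m Q}.\]
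Compare $VFz$ and $FVz$ modulo $\m^2Q$. By \eqref{eq:indep} we get $c_2=c_3=0$ and $c_1^{1/p}=c_4^p$. After replacing $z$ by $z-[c_4^p]X_a$ we thus have $Fz,Vz\in\m Q$. By \eqref{eq:a} the lattice $Q+W(k)z$ has $a$-number $a+2\ge3$, and all other lattices strictly between $Q$ and $Q^\vee$ have $a$-number $a\le2$. So the fibre is one point.

\textbf{Case 2: $a=2$ and $U=0$.}\\
Put $Q_0=\m M$. The relations lie in $\m^2$, so $a(Q_0)=4$. By Lemma \ref{lem:Q} every $Q_v$ is a point of $\mathcal H$, and $\m Q_0^\vee=\sum_v\m Q_v^\vee=Q_0$. Hence $Q_0^\vee/Q_0$ is a symplectic vector space of dimension $4$. Its Lagrangians $\Lambda$ form a smooth quadric in $\PP^4$. They correspond to the self-dual Dieudonn\'e modules $M_\Lambda\supset Q_0$, that is, to the quotients of a fixed abelian variety by the Lagrangian subgroups of an $\alpha_p^4$. Let $\Lambda_0=M/Q_0$.

We have $a(M_\Lambda)=2+4-\dim(F\Lambda+V\Lambda)$, with the sum taken in the $4$-dimensional space $Q_0/\m Q_0$. So $a(M_\Lambda)\ge3$ is the vanishing of one determinant. Its $p$-th power is a form of degree $p^2+1$ in the Pl\"ucker coordinates of $\Lambda$.

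A point $(Q,M')$ of the fibre has $M'\ne M$, and therefore $Q=M\cap M'$. So the fibre, which is proper, maps bijectively and hence homeomorphically onto the set of $\Lambda$ with $a(M_\Lambda)\ge3$ and $\Lambda\cap\Lambda_0\ne0$. The last condition defines a hyperplane section. Thus the fibre is homeomorphic to an intersection of three hypersurfaces in $\PP^4$, which is non-empty and connected.
\end{proof}

\begin{theorem}\label{thm:irr}
If $\xi\ne\sus$ and $\xi(g)<2$, then $\br_\xi(x)=1$ for all $x\in S(k)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mono} ii) it suffices to treat the smallest such $\xi$. By Proposition \ref{prop:mono} iii) and Theorem \ref{thm:known} iv) it suffices to treat points $x$ with $a$-number at most $2$.

\textbf{Case 1: $g\ge4$.}\\
The smallest polygon is $\zeta$. The image of $\mathcal W$ lies in $W_\zeta$, because $e(M)=e(M')\ge a(M')\ge3$. It is closed and contains the dense subset $a=1$ of $W_\zeta$ by Proposition \ref{prop:fibres}. So $\mathcal W\to W_\zeta$ is surjective. As a $\PP^1$-bundle over $\mathcal F$, the scheme $\mathcal W$ is unibranch at the $k$-points over $x$ by Proposition \ref{prop:F}. Since $e=g\ge4$ at $x$, the fibre over $x$ is connected by Proposition \ref{prop:fibres}. Now apply Lemma \ref{lem:descent}.

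\textbf{Case 2: $g=3$.}\\
The smallest stratum is the locus of $p$-rank $0$. Its preimage in $\mathcal H$ surjects onto it, because on this locus $e\geq 2$, so $a=1$ implies $U=0$. By Lemmas \ref{lem:Q} and \ref{lem:rank1} the fibre over $x$ is a point or $\PP^1$. It remains to see that the preimage is unibranch over $x$.

As in step 1 of Proposition \ref{prop:F} we may work with triples $(A,B,v)$, and we may fix $v=(1,0,0)^t$. Then $A=\diag(0,A')$ with $A'\in\Sym_2$, and $B_{11}=0$. The lower right $2\times2$ block of $B^{-1}$ has rank one, say it equals $w_1w_2^t$. The $p$-rank is $0$ if and only if $w_2^tA'w_1^{(1/p)}=0$, which is a non-trivial linear condition on $A'$. After pullback along the Frobenius of the smooth variety $\{B_{11}=0\}\subset GL_3$, our locus is therefore the support of a vector bundle. So it is unibranch, and Lemma \ref{lem:descent} applies.

\textbf{Case 3: $g=2$.}\\
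The smallest stratum is the non-ordinary locus. By Lemma \ref{lem:display} ii) its completions along $S$ are completions of the variety of singular symmetric matrices, which is unibranch.
\end{proof}

\section{Comparison to the theorem of Chai and Oort}\label{sec:final}
\begin{theorem}\label{thm:main}
Let $\xi$ be a non-supersingular symmetric Newton polygon.\\
i) $W_\xi$ is analytically irreducible at every supersingular point if and only if $\xi(g)<2$.\\
ii) If $\xi(g)\ge2$, then the closure of $\{x\in S(k)\mid\br_\xi(x)\ge2\}$ is non-empty and of pure codimension one in $S$.\\
iii) For every $x\in S(k)$, the open subset of $D_\xi$ where the Newton polygon equals $\xi$ is connected.
\end{theorem}

\begin{proof}
i) A non-supersingular polygon has $\xi(g)<g/2$, so $\xi(g)\ge2$ forces $g\ge5$. Now combine Theorems \ref{thm:red} and \ref{thm:irr}.

ii) The set is non-empty by i). By Theorem \ref{thm:known} it avoids the dense open subset $a=1$ of $S$. By Proposition \ref{prop:mono} iii) each of its points lies on a divisor contained in its closure.

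iii) The open subset is dense in $D_\xi$, and its complement is a union of strata $D_{\xi'}$ of dimension at most $d(\xi)-1$. Suppose two components of $D_\xi$ meet in dimension $d(\xi)-1$. If their intersection lay in this complement, it would contain a component of some $D_{\xi'}$, contrary to Proposition \ref{prop:mono} ii). So they meet inside the open subset, and the claim follows from Proposition \ref{prop:mono} i).
\end{proof}

\begin{corollary}
The non-supersingular Newton strata in the deformation spaces of principally polarized supersingular abelian varieties of dimension $g$ are all irreducible if and only if $g\le4$.
\end{corollary}

\begin{remark}
i) Although $W_\xi$ is irreducible by \cite{CO}, its normalization is thus not injective over $S$ once $\xi(g)\ge2$. For such $\xi$, the connectedness in part iii) is what remains of irreducibility in the deformation spaces.\\
ii) For $g\ge4$ there are exactly $2g-1$ polygons with $\xi(g)<2$. In the usual notation, their local-local parts are $0$, $G_{1,1}$, $G_{1,n}\oplus G_{n,1}$ for $1\le n\le g-1$, and $G_{1,n}\oplus G_{1,1}\oplus G_{n,1}$ for $1\le n\le g-2$.\\
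iii) For $g=5$ local irreducibility fails for exactly three non-supersingular polygons. Their sets of slopes are $\{0,\frac12,1\}$ with $p$-rank $1$, $\{\frac13,\frac12,\frac23\}$ and $\{\frac25,\frac35\}$.
\end{remark}

\begin{thebibliography}{EGA}
\bibitem[CO]{CO} C.-L. Chai and F. Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. 173 (2011), 1359--1396.
\bibitem[dJO]{dJO} A. J. de Jong and F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000), 209--241.
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).
\bibitem[Ha]{Ha} S. Harashita, \emph{The $a$-number stratification on the moduli space of supersingular abelian varieties}, J. Pure Appl. Algebra 193 (2004), 163--191.
\bibitem[LO]{LO} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.
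\bibitem[LV]{LV} J. Li and A. Vasiu, \emph{Purity of crystalline strata}, Tunis. J. Math. 1 (2019), 519--538; arXiv:1801.09593.
\bibitem[MB]{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque 86 (1981), 109--140.
\bibitem[Ne]{Ne} S. Neupert, \emph{A refinement of the Hodge stratification for connected reductive groups}, arXiv preprint, 2013.
\bibitem[O1]{O1} F. Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. 152 (2000), 183--206.
\bibitem[O2]{O2} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001, 417--440.
\bibitem[Ra]{Ra} M. Rapoport, \emph{On the Newton stratification}, S\'eminaire Bourbaki, exp. 903, Ast\'erisque 290 (2003), 207--224.
\bibitem[Va]{Va} M. Varbaro, \emph{Gr\"obner deformations, connectedness and cohomological dimension}, J. Algebra 322 (2009), 2492--2507; arXiv:0802.1800.
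\bibitem[Zi]{Zi} T. Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque 278 (2002), 127--248.
\end{thebibliography}

\end{document}
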